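\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ser}[1]{(\!(#1)\!)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Transitive symmetries in orthomodular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite-dimensional orthomodular space over a non-Archimedean ordered field whose ortholattice of closed subspaces has an automorphism group that is transitive on atoms. The group is even transitive on orthogonal $r$-tuples of atoms for every $r$, and on maximal orthogonal sets of atoms. Hence these homogeneity properties do not characterize the real, complex and quaternionic Hilbert spaces. This answers a question recorded by Stubbe and Van Steirteghem.
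\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector space over a division ring with involution, equipped with a non-degenerate Hermitian form. A subspace $S$ is closed if $S=S^{\perp\perp}$, and $E$ is called orthomodular if $E=S+S^{\perp}$ for every closed $S$. The closed subspaces then form a complete ortholattice $\mathcal{C}(E)$, whose atoms are the lines of $E$. A symmetry of $E$ is an ortho-isomorphism of this lattice, that is, a bijection $\Phi:\mathcal{C}(E)\to\mathcal{C}(E)$ such that
$$S\subseteq S'\iff\Phi(S)\subseteq\Phi(S'),\qquad \Phi(S^{\perp})=\Phi(S)^{\perp}.$$

Orthomodular spaces are central to the axiomatic approach to quantum mechanics. By Piron's representation theorem, every irreducible complete atomistic orthomodular lattice with the covering property and of height at least four has the form $\mathcal{C}(E)$; see \cite{Piron,SVS}. Amemiya and Araki \cite{AA} proved that an orthomodular complex inner product space is complete. For some time it seemed possible that every infinite-dimensional orthomodular space is a Hilbert space. Keller \cite{Keller} found the first counterexample, and Gross and K\"unzi \cite{GK} developed it into a large class of spaces over valued fields. The decisive positive result is due to Sol\`er \cite{Soler}; see also \cite[Theorem 1.3]{Holland}.

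\begin{thm}[Sol\`er]\label{soler}
An orthomodular space containing an infinite orthonormal sequence is a Hilbert space over $\R$, $\mathbb{C}$ or $\mathbb{H}$, with the usual involution.
\end{thm}

The hypothesis of this theorem concerns the form rather than the lattice, and several authors have replaced it by a symmetry principle. Holland \cite{Holland} requires any two orthogonal lines to be related by a unitary operator. Mayet \cite{Mayet} requires a symmetry that maps some closed subspace properly into itself and fixes all the subspaces of some plane. Aerts and Van Steirteghem \cite{AVS} require any two lines to be related by a symmetry that fixes all the subspaces of some plane. A related condition is used by Lindenhovius and Vetterlein \cite[Theorem 5.3]{LV}.

Each of these principles contains a clause that makes the symmetry unitary. The simplest principle has no such clause: it asks only that any pure state, that is, any line, can be moved to any other. Stubbe and Van Steirteghem record the following question as unanswered in \cite[8.10]{SVS}.

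\begin{prob}\label{problem}
Let $E$ be an infinite-dimensional orthomodular space whose group of symmetries acts transitively on the lines. Must $E$ be a real, complex or quaternionic Hilbert space?
\end{prob}

We show that the answer is negative. It remains negative if one asks for transitivity on orthogonal $r$-tuples of lines for all $r$, together with transitivity on maximal orthogonal sets of lines.

Our space is a limit of finite-dimensional spaces $V_n$ over fields $F_n$, where $V_n$ is the reduction of $V_{n+1}$ with respect to a valuation. This part of the construction is a version of that in \cite{Keller,GK}. The new part is the choice of the fields, which must meet two competing demands. First, $F_{n+1}$ needs automorphisms relating any two orthogonal bases of $V_{n+1}$, and these cannot all preserve the valuation. Second, it needs enough automorphisms that do preserve the valuation, so that a symmetry of $V_n$ can be lifted step by step to the limit. We obtain both kinds in one back-and-forth construction, in the style of Fra\"iss\'e \cite[Chapter 7]{Hodges}, carried out inside fields of power series.

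Section \ref{S1} fixes the terminology, and Section \ref{S2} states the results. In Section \ref{S3} we describe the limit spaces. Section \ref{S4} contains the field theory, and Section \ref{S5} proves the main theorem. In Section \ref{S6} we treat linear symmetries and pose two questions.

\section{Preliminaries}\label{S1}

From now on all fields are commutative and of characteristic zero. For non-zero elements $a,b$ of a field $F$, we write $a\equiv b$ in $F$ if $a/b$ is a square in $F$.

\subsection{Euclidean spaces}
A Euclidean space is a vector space over an ordered field with a positive definite symmetric bilinear form. We call $q(x)=\ip{x}{x}$ the length of $x$. A frame of a finite-dimensional Euclidean space is an ordered orthogonal basis. In such a space, $P_S$ denotes the orthogonal projection onto a subspace $S$.

A semi-isometry is an additive bijection $T$ of the space for which there is an automorphism $\sigma$ of the field with
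$$T(ax)=\sigma(a)Tx,\qquad \ip{Tx}{Ty}=\sigma(\ip{x}{y}).$$
We do not require $\sigma$ to preserve the order. A semi-isometry preserves orthogonality in both directions, so $S\mapsto T(S)$ is a symmetry.

\subsection{Linear disjointness}\label{disj}
Let $B$ and $C$ be subfields of a common field, both containing a field $A$. We use two standard facts; see \cite[Chapter VIII, \S\S3--4]{Lang}. If $B$ and $C$ are linearly disjoint over $A$, then $BC$ is the field of fractions of $B\otimes_AC$. If $A$ is algebraically closed in $B$, and $B$ and $C$ are algebraically independent over $A$, then they are linearly disjoint over $A$.

\subsection{Power series fields}
By a \emph{group of exponents} we mean a totally ordered abelian group that is free as an abelian group. For such a group $\Gamma$ and a field $A$, let $A\ser{\Gamma}$ be the field of Hahn series $\sum c_\gamma z^{\gamma}$ with coefficients in $A$ and well-ordered support; see \cite{Neumann}. The value $v(f)$ of a non-zero series is its least exponent. The series of value at least $0$, together with $0$, form a valuation ring $O$, and the constant term is a homomorphism $\pi:O\to A$.

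If $A$ is ordered, we order $A\ser{\Gamma}$ by the sign of the leading coefficient. Then $O$ is convex and $\pi$ preserves $\leq$.

Let $A\subseteq F\subseteq A\ser{\Gamma}$ be fields, and let $g$ be an automorphism of $A$. An automorphism $\sigma$ of $F$ \emph{lifts} $g$ if
$$\sigma(F\cap O)=F\cap O\qquad\text{and}\qquad \pi(\sigma(f))=g(\pi(f)),\quad f\in F\cap O.$$
A lift need not map $A$ into itself. We shall use the following elementary facts.

\begin{itemize}
\item[(S1)] A series with leading term $c^2z^{2\gamma}$, $c\neq0$, is a square. This follows from the binomial series.

\item[(S2)] If $A\subseteq C$, then $A\ser{\Gamma}$ and $C$ are linearly disjoint over $A$ in $C\ser{\Gamma}$. This follows by comparing coefficients.

\item[(S3)] $A$ is algebraically closed in $A\ser{\Gamma}$. Indeed, a non-zero algebraic element has value $0$, and this applies both to $f$ and to $f-\pi(f)$.

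\item[(S4)] For an automorphism $g$ of $A$ and a homomorphism $\chi:\Gamma\to A^{\times}$, the map $\sum c_\gamma z^\gamma\mapsto\sum g(c_\gamma)\chi(\gamma)z^\gamma$ is an automorphism of $A\ser{\Gamma}$ that lifts $g$. For $\chi=1$ we call it the coefficientwise extension of $g$.

\item[(S5)] $A\ser{\Gamma}\ser{\Delta}=A\ser{\Delta\oplus\Gamma}$, where $\Delta\oplus\Gamma$ is ordered lexicographically. Under this identification, a lift of a lift of $g$ is a lift of $g$.
\end{itemize}

\section{Statement of the main results}\label{S2}

Our principal result produces symmetries with prescribed values on a whole maximal orthogonal set of lines.

\begin{thm}\label{main}
There exist a non-Archimedean ordered field $K$, an infinite-dimensional Euclidean orthomodular space $E$ over $K$, and a function $\lev$ from the lines of $E$ to the positive integers, with the following properties.
\begin{enumerate}
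\item No two non-zero orthogonal vectors of $E$ have the same length.
\item The function $\lev$ maps every maximal orthogonal set of lines bijectively onto the positive integers.
\item Let $\beta:\mathcal{B}\to\mathcal{B}'$ be a bijection between maximal orthogonal sets of lines such that $\lev\beta(\ell)=\lev\ell$ for all but finitely many $\ell\in\mathcal{B}$. Then $\beta$ extends to a symmetry of $E$.
\end{enumerate}
\end{thm}

The next corollary lists consequences that refer only to the ortholattice.

\begin{cor}\label{homog}
The space $E$ of Theorem \ref{main} has the following properties.
\begin{enumerate}
\item For every $r\geq1$, the symmetries act transitively on the ordered $r$-tuples of pairwise orthogonal lines.
\item The symmetries act transitively on the maximal orthogonal sets of lines.
\item Let $(\ell_1,\dots,\ell_r)$ and $(\ell_1',\dots,\ell_r')$ be orthogonal tuples of lines spanning the same subspace $S$, and let $\mathcal{D}$ be a maximal orthogonal set of lines in $S^\perp$. Then some symmetry maps each $\ell_i$ to $\ell_i'$ and fixes every line of $\mathcal{D}$.
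\end{enumerate}
\end{cor}

A field with a non-Archimedean order is not isomorphic to $\R$, $\mathbb{C}$ or $\mathbb{H}$. Since the lattice determines the field, by the fundamental theorem of projective geometry, $\mathcal{C}(E)$ is not the lattice of a Hilbert space. Thus Problem \ref{problem} has a negative answer.

\begin{rem}
Part (3) of Corollary \ref{homog} should be compared with \cite{AVS}. If any two lines are related by a symmetry fixing all the lines of a plane, the space is a Hilbert space. It is not enough that they are related by a symmetry fixing a maximal orthogonal set of lines in their orthogonal complement.
\end{rem}

Call a symmetry of a Euclidean space \emph{linear} if it is induced by a linear bijection that multiplies the form by a scalar. Our last result gives a simpler, explicit counterexample to Problem \ref{problem} itself. It also shows that field automorphisms cannot be avoided in Corollary \ref{homog}.

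\begin{prop}\label{linear}
\begin{enumerate}
\item There is an infinite-dimensional Euclidean orthomodular space over a non-Archimedean ordered field whose linear symmetries act transitively on the lines.
\item An infinite-dimensional Euclidean orthomodular space whose linear symmetries act transitively on the ordered pairs of orthogonal lines is a real Hilbert space.
\end{enumerate}
\end{prop}

\section{Limits of finite-dimensional spaces}\label{S3}

The spaces of this section are of the type introduced by Keller \cite{Keller} and by Gross and K\"unzi \cite{GK}. We describe them in a form suited to the construction of symmetries, and include a short proof of orthomodularity.

\begin{defn}
A \emph{tower} is a sequence of finite-dimensional Euclidean spaces $V_n$ over ordered fields $F_n$, $n\geq0$, in which each term arises from the preceding one as follows. There are a group of exponents $\Gamma_n$ and an element $\tau_n\in\Gamma_n\setminus2\Gamma_n$ such that
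$$F_n(t_{n+1})\subseteq F_{n+1}\subseteq F_n\ser{\Gamma_n},\qquad t_{n+1}=z^{\tau_n},$$
with the induced order. Moreover, there is a non-zero finite-dimensional Euclidean space $W_n$ over $F_n$ such that
$$V_{n+1}=(V_n\otimes F_{n+1})\oplus(W_n\otimes F_{n+1}),$$
with the form $\ip{x+y}{x'+y'}=\ip{x}{x'}+t_{n+1}\ip{y}{y'}$.
\end{defn}

Fix a tower. Let $O_n\subseteq F_{n+1}$ be the valuation ring inherited from $F_n\ser{\Gamma_n}$, and let $\pi_n:O_n\to F_n$ be the constant term. Put
$$\Lambda_n=\{w\in V_{n+1}:q(w)\in O_n\}.$$
Choose frames $(e_i)$ of $V_n$ and $(e_j')$ of $W_n$, and write $w=\sum a_ie_i+\sum b_je_j'$. Then $q(w)$ is a sum of non-negative terms, and $O_n$ is convex. So $w\in\Lambda_n$ if and only if $v(a_i)\geq0$ and $\tau_n+2v(b_j)\geq0$ for all $i,j$. The latter inequalities are then strict, because $\tau_n\notin2\Gamma_n$.

It follows that $\Lambda_n$ is an $O_n$-module containing $V_n$. The \emph{reduction}
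$$\rho_n:\Lambda_n\to V_n,\qquad\rho_n(w)=\sum\pi_n(a_i)e_i,$$
is additive and is the identity on $V_n$. For $w,w'\in\Lambda_n$ the terms $t_{n+1}b_jb_j'$ have positive value. Hence $\ip{w}{w'}\in O_n$ and
\begin{equation}\label{red}
\rho_n(aw)=\pi_n(a)\rho_n(w)\quad(a\in O_n),\qquad \ip{\rho_nw}{\rho_nw'}=\pi_n(\ip{w}{w'}).
\end{equation}

\begin{lem}\label{proj}
Let $S$ be a subspace of $V_{n+1}$, and let $\overline{S}=\rho_n(S\cap\Lambda_n)$. For every $w\in\Lambda_n$ we have $P_Sw\in\Lambda_n$ and $\rho_nP_Sw=P_{\overline S}\,\rho_nw$.
\end{lem}
\begin{proof}
Since $0\leq q(P_Sw)\leq q(w)$ and $O_n$ is convex, $P_Sw\in\Lambda_n$. The vector $\rho_nP_Sw$ lies in $\overline S$, and $\rho_n(w-P_Sw)$ is orthogonal to $\overline S$ by \eqref{red}.
\end{proof}

A \emph{scalar thread} is a sequence $(a_m)_{m\geq n}$ with $a_m\in F_m$, $a_{m+1}\in O_m$ and $\pi_m(a_{m+1})=a_m$ for all $m\geq n$. A \emph{vector thread} is a sequence $(x_m)_{m\geq n}$ with $x_m\in V_m$, $x_{m+1}\in\Lambda_m$ and $\rho_m(x_{m+1})=x_m$. We identify threads that eventually agree. Let $K$ and $E$ be the resulting sets of scalars and of vectors.

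An element of $K$ or $E$ is \emph{defined at $n$} if it has a representative starting at $n$. Its $n$-th term is then uniquely determined. Every element of $F_n$ or $V_n$ gives a constant thread defined at $n$.

Termwise operations make $K$ a ring. If $a_n\neq0$, then all later terms of $a$ are units of the respective valuation rings and have the sign of $a_n$. In particular, $a$ has an inverse defined at $n$. So $K$ is a field, ordered by the eventual sign. It is non-Archimedean, because $t_1$ or $t_1^{-1}$ exceeds every integer.

By \eqref{red}, $E$ is a Euclidean space over $K$ with the form $\ip{x}{y}=(\ip{x_m}{y_m})_m$. It is infinite-dimensional, since the frames of the spaces $V_n$ give arbitrarily large orthogonal sets. We call $E$ the \emph{limit} of the tower.

For a subspace $S$ of $E$, put
$$S_n=\{x_n:x\in S\text{ is defined at }n\}.$$
This is a subspace of $V_n$. A vector $x$ is defined at $n$ exactly when it is defined at $n+1$ and $x_{n+1}\in\Lambda_n$. Therefore
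\begin{equation}\label{levels}
S_n=\rho_n(S_{n+1}\cap\Lambda_n).
\end{equation}

\begin{prop}\label{orthomodular}
Let $S$ be a subspace of $E$, and let $x\in E$ be defined at $n$. Then $y=(P_{S_m}x_m)_{m\geq n}$ is a thread, $y\in S^{\perp\perp}$ and $x-y\in S^\perp$. In particular, $E$ is orthomodular.
\end{prop}
\begin{proof}
By \eqref{levels} and Lemma \ref{proj}, $y$ is a thread. If $s\in S$, then $s_m\in S_m$ for large $m$, so $\ip{x-y}{s}=0$.

Let $w\in S^\perp$ be defined at $m\geq n$. For each $s\in S$ defined at $m$, the scalar $\ip{w_m}{s_m}$ is the $m$-th term of $\ip{w}{s}=0$. Thus $w_m\perp S_m$, and so $\ip{w_m}{y_m}=0$. This holds for all large $m$, whence $w\perp y$.
\end{proof}

For a line $\ell$ of $E$, we have $\ell_n\neq0$ for large $n$, and $\ell_n\neq0$ implies $\ell_{n+1}\neq0$. The least $n$ with $\ell_n\neq0$ is the \emph{level} of $\ell$, denoted by $\lev\ell$.

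\begin{lem}\label{count}
A maximal orthogonal set $\mathcal{B}$ of lines of $E$ contains exactly $\dim V_n$ lines of level at most $n$.
\end{lem}
\begin{proof}
Let $\ell$ be a line, and let $x,y\in\ell$ be defined at $n$, with $x_n\neq0$. Then $y=\ip{y}{x}q(x)^{-1}x$, and the coefficient is defined at $n$. So $y_n\in F_nx_n$, which shows that $\dim\ell_n\leq1$. The spaces $\ell_n$, $\ell\in\mathcal{B}$, are pairwise orthogonal. It remains to prove that they span $V_n$.

Let $S$ be the linear span of $\mathcal{B}$. Then $S^\perp=0$ by maximality. Proposition \ref{orthomodular}, applied to constant threads, gives $S_n=V_n$. A vector $s\in S$ defined at $n$ is the sum of its projections onto finitely many lines of $\mathcal{B}$. By the same proposition, applied to these lines, the projections are defined at $n$. Hence $S_n=\sum_{\ell\in\mathcal{B}}\ell_n$.
\end{proof}

\section{Field extensions of series type}\label{S4}

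We shall build automorphisms from isomorphisms between subfields. The following class of extensions allows such an isomorphism to be enlarged repeatedly.

\begin{defn}
For fields $A\subseteq B$, we write $A\preceq B$ if there is an embedding $B\to A\ser{\Gamma}$, for some group of exponents $\Gamma$, that is the identity on $A$.
\end{defn}

\begin{lem}\label{closure}
\begin{enumerate}
\item If $A\preceq B$ and $B\preceq C$, then $A\preceq C$.
\item If $A\preceq B$, and $B$ and $C$ are linearly disjoint over $A$, then $C\preceq BC$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), compose the embeddings $C\to B\ser{\Delta}\to A\ser{\Gamma}\ser{\Delta}$ and use (S5). For (2), an embedding $B\to A\ser{\Gamma}$ induces a homomorphism of $C$-algebras $B\otimes_AC\to C\ser{\Gamma}$. It is injective by (S2), so it extends to the field of fractions $BC$.
\end{proof}

The next lemma will be applied to the lengths of a frame. After a generic rescaling of the frame, these lengths generate a subfield of the required kind.

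\begin{lem}\label{generic}
Let $F$ be a subfield of $\Q\ser{\Gamma}$, and let $a_1,\dots,a_N\in F^\times$ have values that are linearly independent in $\Gamma/2\Gamma$. Let $u_1,\dots,u_N$ be algebraically independent over $F$, and put $s_i=u_i^2a_i$. Then $s_1,\dots,s_N$ are algebraically independent, and
$$\Q(s_1,\dots,s_N)\preceq F(u_1,\dots,u_N).$$
\end{lem}
\begin{proof}
The first assertion is clear. Put $L=\Q(s_1,\dots,s_N)$, and let $\alpha_iz^{\gamma_i}$ be the leading term of $a_i$. By independence, some homomorphism $\Gamma/2\Gamma\to L^\times/L^{\times2}$ maps the class of $\gamma_i$ to that of $s_i/\alpha_i$ for every $i$. Since $\Gamma$ is free, it lifts to a homomorphism $\chi:\Gamma\to L^\times$. Consider the embedding
$$\psi:\Q\ser{\Gamma}\to L\ser{\Gamma},\qquad\sum c_\gamma z^\gamma\mapsto\sum c_\gamma\chi(\gamma)z^{2\gamma}.$$
The leading term of $\psi(a_i)/s_i$ is $\alpha_i\chi(\gamma_i)s_i^{-1}z^{2\gamma_i}$, and its coefficient is a square in $L$. By (S1), there are $w_i\in L\ser{\Gamma}$ with $s_i=w_i^2\psi(a_i)$.

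Comparing coefficients shows that $L$ and $\psi(F)$ are linearly disjoint over $\Q$. So $s_1,\dots,s_N$ are algebraically independent over $\psi(F)$, and therefore so are $w_1,\dots,w_N$. Hence $\psi|_F$ extends to an embedding $F(u_1,\dots,u_N)\to L\ser{\Gamma}$ with $u_i\mapsto w_i$. This embedding fixes every $s_i$.
\end{proof}

We also need to move a subfield into general position without changing residues. We write $U\ser{\varepsilon}$ for the Laurent series field $U\ser{\Z}$.

\begin{lem}\label{perturb}
Let $A\subseteq B\subseteq U$ be fields, with $B$ countable and $A\preceq B$. There is an automorphism $\theta$ of $U\ser{\varepsilon}$ that fixes $A$ pointwise and lifts the identity of $U$, and such that $\theta(B)$ and $U$ are linearly disjoint over $A$.
\end{lem}
\begin{proof}
Let $(y_j)$ be a transcendence basis of $B$ over $A$, and enlarge it to a transcendence basis $Y$ of $U$ over $A$. The family $(y_j)$ is countable, while $\varepsilon\Q[[\varepsilon]]$ is uncountable. So we can choose elements $\lambda_j\in\varepsilon\Q[[\varepsilon]]$ that are algebraically independent over $\Q$. By (S2) they are algebraically independent over $U$.

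Define a homomorphism of $A$-algebras $\iota:A[Y]\to U[[\varepsilon]]$ by $y_j\mapsto y_j+\lambda_j$, fixing the other elements of $Y$. It is the identity modulo $\varepsilon$. So it maps non-zero elements to units and extends to $A(Y)$. The extension $U/A(Y)$ is separable algebraic. By Hensel's lemma, $\iota$ extends to a homomorphism $U\to U[[\varepsilon]]$ that is still the identity modulo $\varepsilon$. Put
$$\theta\Big(\sum c_k\varepsilon^k\Big)=\sum\iota(c_k)\varepsilon^k.$$
This endomorphism of $U\ser{\varepsilon}$ preserves leading terms, so it is bijective by completeness. It fixes $A$ and lifts the identity of $U$.

The transcendence basis $(y_j+\lambda_j)$ of $\theta(B)$ over $A$ is algebraically independent over $U$. By (S3), $A$ is algebraically closed in $B$, hence in $\theta(B)$. Linear disjointness now follows from Subsection \ref{disj}.
\end{proof}

\section{Symmetries of the limit space}\label{S5}

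In this section we use towers with $F_0=\Q$, $V_0=0$ and $W_n=F_n$, the form of $W_n$ being the product. Thus
$$V_n=F_n^{\,n},\qquad\ip{x}{y}=t_1x_1y_1+\dots+t_nx_ny_n.$$
By (S5), $F_n$ is a subfield of $\Q\ser{\Gamma_{n-1}\oplus\dots\oplus\Gamma_0}$. There, the values of $t_1,\dots,t_n$ are linearly independent modulo $2$. This property passes to the lengths of any frame.

\begin{lem}\label{lengths}
Let $F$ be a subfield of $\Q\ser{\Gamma}$, and let $t_1,\dots,t_N\in F^\times$ have values that are linearly independent in $\Gamma/2\Gamma$. Let $a_1,\dots,a_N$ be the lengths of an orthogonal basis of $F^N$ for the form $\sum t_jx_jy_j$. Then $a_1\cdots a_N\equiv t_1\cdots t_N$ in $F$, and the values of $a_1,\dots,a_N$ are linearly independent in $\Gamma/2\Gamma$.
\end{lem}
\begin{proof}
The first assertion follows by comparing Gram determinants. The non-zero terms of a sum $\sum t_jx_j^2$ have distinct values. Hence each $v(a_i)$ is congruent modulo $2\Gamma$ to some $v(t_{j(i)})$. By the first assertion and independence, every $j$ occurs an odd number of times among $j(1),\dots,j(N)$. So $i\mapsto j(i)$ is a permutation.
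\end{proof}

The following proposition is the main step.

\begin{prop}\label{tower}
There are a tower of the above form, with countable fields, and countable sets $G_n$ of automorphisms of $F_n$ with the following properties. Let $n\geq0$, and let $(a_1,\dots,a_{n+1})$ and $(a_1',\dots,a_{n+1}')$ be the lengths of two frames of $V_{n+1}$.
\begin{itemize}
\item[(A)] Some $\sigma\in G_{n+1}$ satisfies $\sigma(a_i)\equiv a_i'$ in $F_{n+1}$ for all $i\leq n+1$.
\item[(B)] Suppose that $a_i$ and $a_i'$ are units of $O_n$ for $i\leq n$, and that $g\in G_n$ satisfies $g(\pi_na_i)\equiv\pi_na_i'$ in $F_n$ for $i\leq n$. Then $\sigma$ in {\rm(A)} can be chosen to lift $g$.
\end{itemize}
\end{prop}
\begin{proof}
Put $G_0=\{\mathrm{id}\}$. Suppose that $k=F_n$ and $G_n$ have been constructed, and put $N=n+1$. We obtain $F_{n+1}$ as the union of a chain of fields.

A \emph{stage} consists of a field $U=k\ser{\Delta}$ and a countable subfield $F$ with $k(t_N)\subseteq F\subseteq U$. Here $\Delta$ is a group of exponents with a distinguished direct summand $\Z$, and $t_N$ is the monomial given by its generator. The initial stage is $U=k\ser{\Z}$, $F=k(t_N)$. A \emph{successor} of $(U,F)$ is a stage $(U',F')$ with
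$$U'=U\ser{\Delta'}\qquad\text{and}\qquad F\preceq F',$$
for some group of exponents $\Delta'$.

A \emph{partial automorphism} at the stage $(U,F)$ is an isomorphism $\sigma:A\to A'$ between subfields with $A\preceq F$ and $A'\preceq F$. For an automorphism $g$ of $k$, we say that $\sigma$ \emph{lies over $g$} if it is the restriction of an automorphism of $U$ that lifts $g$. In that case $\sigma^{-1}$ lies over $g^{-1}$. Both notions persist at successor stages: the first by Lemma \ref{closure}(1), and the second by coefficientwise extension and (S5).

\smallskip
\emph{Step 1: starting a partial automorphism.} Let $(a_i)$ and $(a_i')$ be the lengths of two frames of $F^N$ for the form $\sum_{j\leq N} t_jx_jy_j$. We claim that at some successor stage there are non-zero $u_1,\dots,u_N\in F'$ and a partial automorphism $\sigma$ with
\begin{equation}\label{start}
\sigma(u_i^2a_i)=u_i^2a_i',\qquad i\leq N.
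\end{equation}
We also claim that $\sigma$ lies over $g$ if the hypotheses of (B) hold for $g$.

Let $U'=U\ser{\Z^N}$, with $\Z^N$ ordered lexicographically. Let $u_1,\dots,u_N$ be the monomials given by the standard generators, and put $F'=F(u_1,\dots,u_N)$. Then $F'\subseteq F\ser{\Z^N}$, so $F\preceq F'$. The field $F$ is contained in $\Q\ser{\Delta\oplus\Gamma_{n-1}\oplus\dots\oplus\Gamma_0}$, where the values of $t_1,\dots,t_N$ are independent modulo $2$. By Lemmas \ref{lengths} and \ref{generic}, formula \eqref{start} defines a partial automorphism
$$\sigma:\Q(u_1^2a_1,\dots,u_N^2a_N)\to\Q(u_1^2a_1',\dots,u_N^2a_N').$$

Now assume the hypotheses of (B). Let $\Sigma$ be the coefficientwise extension of $g$ to $U$. For $i\leq n$, the unit $\Sigma(a_i)/a_i'$ has a square as its constant term. So $\Sigma(a_i)\equiv a_i'$ in $U$, by (S1).

To treat $i=N$, put $d=t_1\cdots t_n$. Formula \eqref{red} is valid with $F$ in place of $F_{n+1}$. It shows that the first $n$ vectors of either frame reduce to a frame of $V_n$. Hence
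$$\prod_{i\leq n}\pi(a_i)\equiv d\equiv\prod_{i\leq n}\pi(a_i')\quad\text{in }k,$$
and therefore $g(d)\equiv d$. Since $\Sigma$ fixes $t_N$, we get
$$\prod_{i\leq N}\Sigma(a_i)\equiv\Sigma(dt_N)\equiv dt_N\equiv\prod_{i\leq N}a_i'\quad\text{in }U.$$
Thus $\Sigma(a_N)\equiv a_N'$ in $U$ as well.

Write $\Sigma(a_i)=w_i^2a_i'$ with $w_i\in U^\times$. By (S4), $\Sigma$ extends to an automorphism of $U'$ that lifts $\Sigma$ and sends $u_i$ to $w_i^{-1}u_i$. This automorphism lifts $g$, by (S5), and it sends $u_i^2a_i$ to $u_i^2a_i'$. So $\sigma$ lies over $g$.

\smallskip
\emph{Step 2: enlarging a partial automorphism.} Let $\sigma:A\to A'$ be a partial automorphism at $(U,F)$. We claim that at some successor stage it extends to a partial automorphism $\sigma'$ with domain $F$. If $\sigma$ lies over a given $g$, then $\sigma'$ can be chosen to lie over $g$.

We first find $U'=U\ser{\Delta'}$ and an embedding $\sigma':F\to U'$, extending $\sigma$, such that $\sigma'(F)$ and $U$ are linearly disjoint over $A'$.

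If no $g$ is prescribed, take an embedding $F\to A\ser{\Delta'}$ over $A$ and apply $\sigma$ to the coefficients. This gives $\sigma':F\to A'\ser{\Delta'}\subseteq U\ser{\Delta'}$, and linear disjointness holds by (S2).

Suppose instead that $\sigma=\Sigma|_A$, where $\Sigma$ is an automorphism of $U$ lifting $g$. Then $A'\preceq\Sigma(F)$. Let $U'=U\ser{\varepsilon}$, and let $\theta$ be given by Lemma \ref{perturb} for $A'\subseteq\Sigma(F)\subseteq U$. Extend $\Sigma$ coefficientwise to $U'$. Then $\theta\Sigma$ is an automorphism of $U'$ that lifts $g$ and extends $\sigma$. We take $\sigma'=\theta\Sigma|_F$.

In both cases put $B=\sigma'(F)$ and $F'=BF$, a countable subfield of $U'$. We have $A'\preceq F$ by assumption, and $A'\preceq B$ because $A\preceq F$. Since $B$ and $F$ are linearly disjoint over $A'$, two applications of Lemma \ref{closure}(2) give $F\preceq F'$ and $B\preceq F'$. This proves the claim.

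\smallskip
\emph{Step 3: passing to the union.} A \emph{task} at a stage is either a pair of frames over its field $F$, or such a pair together with some $g\in G_n$ satisfying the hypotheses of (B). Each stage has countably many tasks, and they remain tasks at all later stages.

By a diagonal enumeration, we can form a sequence of successive stages $(k\ser{\Delta_j},F^{(j)})$ in which every task that ever appears is treated infinitely often. At its first treatment, Step 1 assigns a partial automorphism to the task. At the later treatments, Step 2 is applied alternately to this partial automorphism and to its inverse. If the task includes $g$, the partial automorphism is kept over $g$ throughout.

Put $\Gamma_n=\bigcup_j\Delta_j$ and $F_{n+1}=\bigcup_jF^{(j)}$. The ordered group $\Gamma_n$ is a direct sum of free groups, one of which is the initial $\Z$. So it is a group of exponents, and the generator $\tau_n$ of $\Z$ is not in $2\Gamma_n$. The field $F_{n+1}$ is countable and lies between $k(t_N)$ and $k\ser{\Gamma_n}$.

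For each task, the union $\sigma$ of its partial automorphisms has domain and range $F_{n+1}$. Let $G_{n+1}$ be the countable set of these automorphisms. By \eqref{start},
$$\sigma(a_i)=\big(u_i/\sigma(u_i)\big)^2a_i'.$$
Suppose that the task includes $g$, and let $c\in F_{n+1}$. Then $\sigma(c)$ is the image of $c$ under an automorphism of some $k\ser{\Delta_j}$ that lifts $g$. So $c\in O_n$ if and only if $\sigma(c)\in O_n$, and in that case $\pi_n\sigma(c)=g\pi_n(c)$. Thus $\sigma$ lifts $g$. Finally, any two frames of $V_{n+1}$ have all their coordinates in some $F^{(j)}$. Hence (A) and (B) hold.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the limit of the tower of Proposition \ref{tower}. By Section \ref{S3}, it is an infinite-dimensional Euclidean orthomodular space over a non-Archimedean ordered field $K$.

(1) Let $x,y\in E$ be non-zero and orthogonal. For large $m$, the vectors $x_m$ and $y_m$ belong to a common frame of $V_m$. By Lemma \ref{lengths}, $q(x_m)\neq q(y_m)$. Hence $q(x)\neq q(y)$.

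(2) This is Lemma \ref{count}, since $\dim V_n=n$.

(3) Let $\ell^i$ be the line of $\mathcal{B}$ of level $i$. Choose $n\geq1$ such that $\lev\beta(\ell^i)=i$ for all $i>n$. By (2), the lines $\beta(\ell^1),\dots,\beta(\ell^n)$ then have level at most $n$. So we can choose $f_i\in\ell^i$ and $f_i'\in\beta(\ell^i)$ that are defined at $\max(i,n)$ and have a non-zero term there. For every $m\geq n$, their $m$-th terms form frames $(f_{i,m})_{i\leq m}$ and $(f'_{i,m})_{i\leq m}$ of $V_m$. Denote the lengths by $a_{i,m}$ and $a'_{i,m}$.

We choose inductively $\sigma_m\in G_m$ and $c_{i,m}\in F_m^\times$, for $m\geq n$ and $i\leq m$, such that
\begin{equation}\label{match}
\sigma_m(a_{i,m})=c_{i,m}^2\,a'_{i,m}.
\end{equation}
For $m=n$ we use (A). Suppose that the choice has been made for $m$. For $i\leq m$, the elements $a_{i,m+1}$ and $a'_{i,m+1}$ are units of $O_m$ with residues $a_{i,m}$ and $a'_{i,m}$. By (B), there are a lift $\sigma_{m+1}\in G_{m+1}$ of $\sigma_m$ and elements $c_{i,m+1}$ satisfying \eqref{match} for $m+1$. For $i\leq m$, the element $c_{i,m+1}$ is a unit whose residue has square $c_{i,m}^2$. After a change of sign if necessary, $\pi_m(c_{i,m+1})=c_{i,m}$.

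By \eqref{match}, the formula
$$T_m\Big(\sum_{i\leq m}b_if_{i,m}\Big)=\sum_{i\leq m}\sigma_m(b_i)\,c_{i,m}\,f'_{i,m}$$
defines a semi-isometry of $V_m$. Since $\sigma_{m+1}(O_m)=O_m$, we have $T_{m+1}(\Lambda_m)=\Lambda_m$. We claim that
\begin{equation}\label{commute}
\rho_mT_{m+1}w=T_m\rho_mw,\qquad w\in\Lambda_m.
\end{equation}
By Lemma \ref{proj}, the components of $w$ along a frame lie in $\Lambda_m$. So we may assume that $w=bf_{i,m+1}$. If $i\leq m$, then $b\in O_m$, and both sides of \eqref{commute} equal $\sigma_m(\pi_mb)c_{i,m}f'_{i,m}$. If $i=m+1$, then each of $\rho_mw$ and $\rho_mT_{m+1}w$ is orthogonal to a frame of $V_m$, by \eqref{red}. So both sides vanish.

Thus the maps $\sigma_m$ and $T_m$, applied termwise, send threads to threads, and so do their inverses. They define an automorphism $\sigma$ of $K$ and a semi-isometry $T$ of $E$. For each $i$, the thread $c_i=(c_{i,m})_m$ is a non-zero scalar, and $Tf_i=c_if_i'$. The symmetry induced by $T$ therefore extends $\beta$.
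\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
For (1), enlarge the two tuples to maximal orthogonal sets $\mathcal{B}$ and $\mathcal{B}'$. Let $n$ bound the levels of all the lines in the two tuples. Each of $\mathcal{B}$ and $\mathcal{B}'$ has exactly $n$ lines of level at most $n$. Match these by any bijection carrying the first tuple to the second, and match the other lines by level. Then apply Theorem \ref{main}(3).

For (2), match all the lines by level. For (3), the sets $\{\ell_1,\dots,\ell_r\}\cup\mathcal{D}$ and $\{\ell_1',\dots,\ell_r'\}\cup\mathcal{D}$ are maximal orthogonal, and the prescribed bijection between them moves only finitely many lines.
\end{proof}

\section{Linear symmetries, remarks and questions}\label{S6}

The example for Proposition \ref{linear} is a limit of Pfister forms. It reflects the classical fact that every non-zero value of a Pfister form is a similarity factor; see \cite[Chapter X]{Lam}.

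\begin{proof}[Proof of Proposition \ref{linear}]
(1) Let $E$ be the limit of the tower
$$F_0=V_0=\R,\qquad F_{n+1}=F_n\ser{t_{n+1}},\qquad W_n=V_n.$$
The spaces $V_n$ have compatible frames $(e_I)_{I\subseteq\{1,\dots,n\}}$ with $q(e_I)=\prod_{i\in I}t_i$. We regard each $e_I$ as a constant thread.

Let $x\in E$ be non-zero, say $x_n\neq0$. By (S1), $q(x_n)\equiv q(e_I)$ in $F_n$ for some $I$. Again by (S1), a square root of the $n$-th term of $q(x)/q(e_I)$ lifts successively to square roots of all the later terms. So $q(x)\equiv q(e_I)$ in $K$, and after rescaling $q(x)=q(e_I)$. If $x\neq e_I$, the reflection along $x-e_I$ maps $x$ to $e_I$.

For $m\geq i$, define a linear bijection $J_i$ of $V_m$ by
$$J_ie_I=e_{I\cup\{i\}},\qquad J_ie_{I\cup\{i\}}=t_ie_I\qquad(i\notin I).$$
It multiplies the form by $t_i$, which is a unit of $O_m$. These maps preserve $\Lambda_m$ and commute with $\rho_m$ for $m\geq i$, so they induce a linear symmetry of $E$. The product of the $J_i$, $i\in I$, maps $e_\emptyset$ to $e_I$. This proves transitivity.

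(2) Let $(e_j)_{j\geq0}$ be an orthogonal sequence of non-zero vectors. For $j\geq1$, take a linear symmetry that fixes the line of $e_0$ and maps the line of $e_1$ to that of $e_j$. The first condition shows that it multiplies the form by a square. The second then gives $q(e_j)\equiv q(e_1)$. After rescaling, $(e_j)_{j\geq1}$ is orthonormal for the form $q(e_1)^{-1}\ip{\cdot}{\cdot}$. Theorem \ref{soler} applies, and the field is $\R$ because it is ordered.
\end{proof}

\begin{rem}
Let $\mathcal{A}$ be the $*$-ring of adjointable operators on the space $E$ of Theorem \ref{main}. The right annihilator of a subset of $\mathcal{A}$ is generated by the projection onto the common kernel of its elements. So $\mathcal{A}$ is a Baer $*$-factor of type I with projection lattice $\mathcal{C}(E)$. Conjugation by a semi-isometry is a $*$-automorphism. Hence the $*$-automorphisms of $\mathcal{A}$ are transitive on orthogonal $r$-tuples of minimal projections for every $r$. On the other hand, by Theorem \ref{main}(1), no two orthogonal minimal projections are Murray--von Neumann equivalent. Thus this homogeneity cannot replace the axiom (EP) in Holland's characterization of the rings of bounded operators on separable Hilbert spaces \cite[Theorem 2.1]{Holland}.
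\end{rem}

The symmetries constructed in Section \ref{S5} preserve all sufficiently large levels. A separable Hilbert space has further homogeneity properties, which involve infinitely many lines at once. Our method does not decide whether these characterize it.

\begin{prob}
Let $E$ be an infinite-dimensional orthomodular space in which every orthogonal set of lines is countable. Does either of the following conditions imply that $\mathcal{C}(E)$ is the lattice of a Hilbert space?
\begin{itemize}
\item Every bijection between two maximal orthogonal sets of lines extends to a symmetry.
\item The symmetries act transitively on the closed subspaces of infinite dimension and infinite codimension.
\end{itemize}
\end{prob}

\end{document}
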